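\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{obs}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{ejem}{Example}
\numberwithin{equation}{section}

\newcommand{\ef}{\mathbf{\Gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dII}{\dim_{\ef}^{2}}
\newcommand{\ubd}{\overline{\dim}_{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity of Fractal Dimension]{Rigidity of Fractal Dimension for Fractal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\'anchez-Granero and Fern\'andez-Mart\'inez proved that the box-counting dimension of an attractor equals its fractal dimension II when the maps are similarities with a common ratio and satisfy the open set condition. This paper has two aims. The first is to prove a converse among maps that need be neither linear nor conformal. For an irreducible real-analytic iterated function scheme in $\R^d$ with the open set condition, the two dimensions agree if and only if the scheme is analytically conjugate to similarities with a common ratio. For $C^{1+\gamma}$ schemes the same holds to first order along the attractor. No bunching of the derivatives is assumed.

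The second aim is to treat arbitrary $C^{1+\gamma}$ schemes, without irreducibility or separation. Their fractal dimension II always exists. If it equals the upper box-counting dimension $s$, then the derivatives act as similarities on invariant quotient bundles of total rank at least $s$. This bound is sharp, and the rigidity fails for $C^1$ maps. The proofs allow unequal ratios, so they also give a nonlinear converse to Moran's theorem.
\end{abstract}

\maketitle
\parskip 1ex

\section{Introduction}

Since the work of Moran \cite{Mo} and Hutchinson \cite{Hu}, the standard way to find the dimension of an attractor has been to compare the number of its pieces with their size. Fractal structures give this procedure a general form. In \cite{SF}, S\'anchez-Granero and Fern\'andez-Mart\'inez introduced the \emph{fractal dimension II}, which uses only two data from each level: the number of pieces and the largest diameter. Their main theorem on attractors says that it equals the box-counting dimension for similarities with a common ratio under the open set condition. They also gave two examples where equality fails, one with unequal ratios and one with affine maps. These examples leave open which other schemes achieve equality.

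Much of the later work keeps the similarities and changes the notion of dimension (see \cite{SF2,FGS}) or the separation condition (see \cite{SF3}). The open set condition can be replaced by exponential separation for irreducible similarities (Hochman \cite{Ho}), and by the absence of exact overlaps on the line (OpenAI \cite{OA}, Kittle and Kogler \cite{KK}), provided that the expected value does not exceed the ambient dimension.

In the converse direction, two cases are understood. For conformal maps, Bowen's formula reduces the question to a scalar cohomological equation. For irreducible affine maps, rigidity is essentially contained in the theorem of Protasov and Voynov on semigroups with constant spectral radius \cite{PV} and in the converse to Hutchinson's theorem of Morris and Sert \cite{MS} (see also \cite{Mor}). We claim no novelty in that case. For maps that are neither conformal nor affine, there is a general upper bound for the dimension \cite{FS}, and it is attained by strongly separated planar schemes that are uniformly non-conformal and weakly irreducible \cite{LPTX}. The usual tools for rigidity, however, require the derivatives to be close to conformal. This \emph{fiber bunching} is assumed for the extremal norms of \cite{BG}, and the conformality criteria of \cite{KS} start from conformal periodic data.

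One purpose of this paper is to answer the question in every dimension, with no assumption of that kind. Consider a scheme with H\"older derivatives that satisfies the open set condition, and suppose that it is irreducible or that its fractal dimension II exceeds $d-1$. We show that the two dimensions agree exactly when all the multipliers of all the words of length $n$ have modulus $c^n$, for a single constant $c$ (Theorem \ref{teo:main}). For an irreducible analytic scheme, this happens exactly when it is one of the schemes of \cite{SF} written in other coordinates.

The other purpose is to find what remains true for an arbitrary scheme with H\"older derivatives. We prove that fractal dimension II exists, and that it can equal the upper box-counting dimension $s$ only if the derivatives behave as similarities in at least $s$ directions (Theorem \ref{teo:rank}). This necessary condition is also sufficient for almost every self-affine set with contractions below $1/2$. We do not claim that it is sufficient for every reducible scheme.

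The main step is Theorem \ref{teo:dich}, which extends the phenomenon found by Protasov and Voynov to matrices that depend on the point. Bunching is avoided by comparing all errors with the largest product of a given length. Section \ref{sec:dim} transfers this result to dimensions, and Section \ref{sec:app} applies it to schemes with overlaps.

\section{Preliminaries}

Throughout, $I=\{1,\dots,m\}$ with $m\geq2$, and $X\subset\R^d$ is compact and convex with non-empty interior. The diameter of a set $A$ is $\delta(A)$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Smooth schemes and their natural fractal structures}

\begin{defn}
A smooth iterated function scheme (IFS) is a family $\{f_i:i\in I\}$ of $C^1$ maps, defined near $X$, that send $X$ injectively into its interior, and whose derivatives on $X$ are invertible, H\"older continuous and of norm at most some $\theta<1$. Its attractor is the non-empty compact set $K=\bigcup_i f_i(K)$. We always assume that $K$ is not a single point.
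\end{defn}

For a word $w=w_1\dots w_n$ we write $|w|=n$, $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $K_w=f_w(K)$. The fixed point of $f_w$ is $a_w$, and the eigenvalues of $Df_w(a_w)$ are the \emph{multipliers} of $w$. The coding map is $\pi:I^{\mathbb N}\to K$. Each $K_w$ has more than one point, so $K$ has no isolated points. The \emph{open set condition} asks for a non-empty open set $V\subset X$ whose images $f_i(V)$ are pairwise disjoint subsets of $V$.

\begin{obs}\label{obs:min}
A non-empty closed subset of $K$ that every $f_i$ maps into itself meets every $K_w$, and hence equals $K$.
\end{obs}

The \emph{natural fractal structure} on $K$ is $\ef=\{\Gamma_n\}$, where $\Gamma_n=\{K_w:w\in I^n\}$. As in \cite[Remark 2.2]{SF}, repeated elements are counted, so $\Gamma_n$ has $m^n$ members. With $\delta(K,\Gamma_n)=\max_{w\in I^n}\delta(K_w)$, the \emph{fractal dimension II} of $K$ is
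\[
\dII(K)=\lim_{n\to\infty}\frac{n\log m}{-\log\delta(K,\Gamma_n)}.
\]
The following is the result that we extend.

\begin{teo}[{\cite[Theorem 4.15]{SF}}]\label{teo:SF}
If the $f_i$ are similarities of the same ratio $c$ and satisfy the open set condition, then $\dim_B(K)=\dII(K)=-\log m/\log c$.
\end{teo}

In order to cover unequal ratios as well, we use weights. For $\mathbf r=(r_i)\in(0,1)^m$, put $r_w=r_{w_1}\cdots r_{w_n}$ and let $s(\mathbf r)$ be the solution of Moran's equation $\sum_i r_i^s=1$. The constant weight $(c,\dots,c)$ is denoted by $\mathbf c$.

\begin{defn}
The weight $\mathbf r$ dominates $\ef$ if for each $\varepsilon>0$ there is $C$ such that $\delta(K_w)\leq Ce^{\varepsilon|w|}r_w$ for all words $w$.
\end{defn}

For small $t>0$, let $W_t$ consist of the words with $r_w\leq t$ that have no proper prefix with this property. The sets $K_w$, $w\in W_t$, cover $K$. These words satisfy $r_w\geq t\min_ir_i$, $|w|\leq C\log(1/t)$ and $\sum_{w\in W_t}r_w^{s(\mathbf r)}=1$. If $\mathbf r$ dominates $\ef$, we obtain for each $\varepsilon>0$ a cover by at most $Ct^{-s(\mathbf r)}$ sets of diameter at most $Ct^{1-\varepsilon}$. Thus
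\begin{equation}\label{eq:upper}
\ubd(K)\leq s(\mathbf r)\quad\text{whenever $\mathbf r$ dominates $\ef$.}
\end{equation}

\subsection{Bundles and cocycles over an attractor}

We treat three categories at once. Each comes with a class of \emph{regular} functions on $K$.
\begin{enumerate}
\item In the \emph{affine} category the $f_i$ are affine, and regular means constant.
\item In the \emph{analytic} category the $f_i$ are real-analytic near $X$, and regular means the restriction of a function that is real-analytic near $K$.
\item In the \emph{H\"older} category the smooth IFS is arbitrary, and regular means H\"older continuous with some positive exponent.
\end{enumerate}
A scheme may be regarded in any category to which it belongs, and we fix one. The derivatives $Df_i$ are regular. Regularity is preserved by sums, products and composition with the $f_i$. Moreover, $\Psi\circ g$ is regular if $g$ is a regular vector-valued function and $\Psi$ is real-analytic near $g(K)$.

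A family of regular functions is \emph{normal} if it is, respectively, bounded, bounded as a family of holomorphic functions on one complex neighborhood of $K$, or bounded in one H\"older norm. Products and convex hulls of normal families are normal. By the theorems of Montel and Arzel\`a--Ascoli, each sequence in a normal family has a subsequence that converges uniformly on $K$ to a regular function.

\begin{defn}
A bundle $E$ is a family of subspaces $E_x\subset\R^D$, $x\in K$, of a common dimension (its rank), whose orthogonal projections $P(x)$ are regular. A cocycle on $E$ is a family of regular matrix functions $B_i$, $i\in I$, such that $B_i(x)$ maps $E_x$ bijectively onto $E_{f_ix}$ and vanishes on $E_x^\perp$. A subbundle $F$ is invariant if $B_i(x)F_x=F_{f_ix}$ for all $i$ and $x$. The cocycle is irreducible if $E\neq0$ and its only invariant subbundles are $0$ and $E$.
\end{defn}

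Products are defined by $B_{uw}(x)=B_u(f_wx)B_w(x)$. A cocycle restricts to each invariant subbundle $F$. It also induces a cocycle on $E/F$, which we identify with the orthogonal complement of $F$ in $E$. Finally, it acts on $E\otimes E=\{Y\in\R^{D\times D}:PYP=Y\}$ by $Y\mapsto B_iYB_i^T$.

The cocycle is \emph{isometric} if there is a regular field $Q$ of symmetric matrices, positive definite on $E_x$ and zero on $E_x^\perp$, such that
\[
B_i(x)^TQ(f_ix)B_i(x)=Q(x)\qquad(i\in I,\ x\in K).
\]

\begin{defn}
A smooth IFS is irreducible if the cocycle $Df_i$ on $K\times\R^d$ is irreducible. Given a weight $\mathbf r$ and a flag $0=F^0\subset\dots\subset F^l=K\times\R^d$ of invariant subbundles, add up the ranks of the quotients $F^j/F^{j-1}$ on which $Df_i/r_i$ is isometric. The largest such sum is the similarity rank $k(\mathbf r)$.
\end{defn}

An isometry of a euclidean space has eigenvalues of modulus one. Hence every word $w$ has at least $k(\mathbf r)$ multipliers of modulus $r_w$, counted with multiplicity.

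\begin{ejem}
In the affine category, irreducibility means that the linear parts have no common invariant subspace other than $0$ and $\R^d$. Every scheme on the line is irreducible. A planar scheme is irreducible as soon as one word has non-real multipliers, and this is an open condition.
\end{ejem}

\section{Growth of cocycles over an attractor}

Fix probabilities $p_i>0$, $i\in I$, and a cocycle $B$ on a bundle $E\neq0$. Put $p_w=p_{w_1}\cdots p_{w_n}$, $M_0=1$ and
\[
M_n=\max_{x\in K}\max_{w\in I^n}\|B_w(x)\|,\qquad
\overline M_n=\max_{x\in K}\sum_{w\in I^n}p_w\|B_w(x)\|.
\]
Both sequences are submultiplicative. Their growth rates $\rho(B)=\lim M_n^{1/n}$ and $\overline\rho(B)=\lim\overline M_n^{1/n}$ are therefore also infima, and $0<\overline\rho(B)\leq\rho(B)$. We write $M_n^*=\max_{j\leq n}M_j$. The aim of this section is to decide when the two rates agree. The first lemma produces invariant subbundles.

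\begin{lema}\label{lem:ker}
Let $\mathcal L$ be a non-empty family of regular matrix functions, and put $N_x=E_x\cap\bigcap_{L\in\mathcal L}\ker L(x)$. Suppose that $B_i(x)N_x\subset N_{f_ix}$ for all $i$ and $x$. Then $N$ is an invariant subbundle, and
\[
\dist(v,N_x)\leq C\sup_{L\in\mathcal L}|L(x)v|\qquad(x\in K,\ v\in E_x).
\]
\end{lema}

\begin{proof}
The function $\dim N_x$ is upper semicontinuous and does not decrease under the $f_i$. By Remark \ref{obs:min}, it attains its maximum everywhere. In particular, $B_i(x)N_x=N_{f_ix}$.

Finitely many members of $\mathcal L$ cut out $N_x$ at a given point. Since the dimension is constant, they do so at nearby points too. By compactness, finitely many $L_j$ suffice on all of $K$. The matrix
\[
G=\Id-P+\sum_jPL_j^TL_jP
\]
is regular and positive semidefinite, and its kernel is $N$. Its rank is constant, so its non-zero eigenvalues exceed some $b>0$ on $K$. This proves the estimate. The projection onto $N_x$ is $\frac1{2\pi i}\oint_{|z|=b/2}(z-G(x))^{-1}dz$. It depends analytically on $G(x)$, so it is regular.
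\end{proof}

The next lemma takes the place of a bunching hypothesis.

\begin{lema}\label{lem:normal}
If $\rho(B)=1$, then the functions $B_w/M^*_{|w|}$ form a normal family.
\end{lema}

\begin{proof}
This is clear in the affine category. Let $|w|=n$, and let $x_j,y_j$ be the images of $x,y$ under the last $j$ letters of $w$. With empty products read as the identity, $B_w(y)-B_w(x)$ equals
\begin{equation}\label{eq:tel}
\sum_{j=0}^{n-1}B_{w_1\dots w_{n-j-1}}(x_{j+1})\,
\big[B_{w_{n-j}}(y_j)-B_{w_{n-j}}(x_j)\big]\,B_{w_{n-j+1}\dots w_n}(y).
\end{equation}
If $x,y\in K$ and the $B_i$ are $\gamma$-H\"older, this has norm at most $CM_n^*|x-y|^\gamma\sum_j\theta^{\gamma j}M_j$. The series converges because $\rho(B)=1$, which settles the H\"older category.

In the analytic category, choose $\theta_1\in(\theta,1)$, $\lambda\in(1,1/\theta_1)$ and $n_0$ with $M_{n_0}<\lambda^{n_0}$. Let $\Omega$ be the $\varepsilon$-neighborhood of $K$ in $\mathbb C^d$. For small $\varepsilon$, the $f_i$ and $B_i$ extend holomorphically to a neighborhood of $\overline\Omega$, with $\|Df_i\|\leq\theta_1$, so that $f_i(\Omega)\subset\Omega$. We may also assume that $\|B_u\|\leq\lambda^{n_0}$ on $\Omega$ for $|u|=n_0$. Then $\|B_u\|\leq C\lambda^{|u|}$ on $\Omega$ for every word $u$. Given $y\in\Omega$, use \eqref{eq:tel} with $x\in K$ and $|x-y|<\varepsilon$. It gives
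\[
\|B_w(y)\|\leq M_n+CM_n^*\sum_j(\theta_1\lambda)^j\leq CM_n^*.\qedhere
\]
\end{proof}

We can now adapt Barabanov's construction of extremal norms \cite{Ba}.

\begin{lema}\label{lem:bar}
Suppose that $\rho(B)=1$. For $v\in E_x$, put
\[
\nu_x(v)=\limsup_{n\to\infty}\max_{w\in I^n}\frac{|B_w(x)v|}{M_n^*},
\qquad N_x=\{v\in E_x:\nu_x(v)=0\}.
\]
Then $N$ is an invariant subbundle different from $E$, and $\dist(v,N_x)\leq C\nu_x(v)$. If $B$ is irreducible, then $\sup_nM_n<\infty$.
\end{lema}

\begin{proof}
Let $\mathcal L$ be the set of uniform limits of sequences $B_w/M^*_{|w|}$ with $|w|\to\infty$. By Lemma \ref{lem:normal}, its members are regular and $\nu_x(v)=\sup_{L\in\mathcal L}|L(x)v|$. Since $M^*_{n+1}\leq M_1^*M_n^*$, we have $\nu_{f_ix}(B_i(x)v)\leq M_1^*\nu_x(v)$. Hence Lemma \ref{lem:ker} applies.

If $M_n$ is unbounded, then $M_n=M_n^*$ infinitely often. If it is bounded, then $M_n/M_n^*$ is bounded away from zero, because $M_n\geq1$. In both cases $\mathcal L$ has a non-zero member, so $N\neq E$.

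Now let $B$ be irreducible, so that $N=0$, and suppose that $M_n^*\to\infty$. For each unit vector $v\in E_x$ there is then a word with $|B_w(x)v|>2$. By compactness of the unit sphere bundle, these words can be chosen of length at most some $\ell$. Iteration gives $M^*_{j\ell}>2^j$ for all $j$, contrary to $\rho(B)=1$.
\end{proof}

The last lemma uses the idea of the algebraic hull of a cocycle (see \cite{Zi}). It rests on two classical facts. First, the orbits of an algebraic action of $GL_D(\R)$ on a real algebraic variety are locally closed \cite[Theorem 3.1.3]{Zi}. On a smooth variety they are thus embedded analytic submanifolds, isomorphic to the quotients by the stabilizers. Second, in characteristic zero, a tensor product of finite-dimensional completely reducible representations of any group is completely reducible \cite{Ch}.

\begin{lema}\label{lem:comp}
If $B$ is irreducible, then every invariant subbundle $N$ of $E\otimes E$ has an invariant complementary subbundle.
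\end{lema}

\begin{proof}
Regard $\xi(x)=(E_x,N_x)$ as a point of a product of Grassmannians, embedded in a euclidean space by means of orthogonal projections. The group $G=GL_D(\R)$ acts by $g(E',N')=(gE',gN'g^T)$. The restriction of $B_i(x)$ to $E_x$ extends to an element of $G$, and this element sends $\xi(x)$ to $\xi(f_ix)$. By Remark \ref{obs:min}, $\xi(y)\in\overline{G\xi(x)}$ for all $x,y\in K$. So all the orbits $G\xi(x)$ have the same closure. Each of them is open and dense in that closure, and therefore they are a single orbit $O$.

Fix $\xi_0=(E_0,N_0)\in O$, with stabilizer $H$. If $Z_0$ is an $H$-invariant subspace of $E_0$ or of $E_0\otimes E_0$, then $\Psi(g\xi_0)=g\cdot Z_0$ is a well-defined, analytic and equivariant map on $O$. Composing it with the nearest point retraction extends it analytically to a neighborhood of the compact set $\xi(K)$. Thus $\Psi\circ\xi$ is regular. By equivariance, it is an invariant subbundle.

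Since $B$ is irreducible, it follows that $H$ acts irreducibly on $E_0$. Hence $N_0$ has an $H$-invariant complement $Z_0$ in $E_0\otimes E_0$, and the corresponding subbundle is a complement of $N$.
\end{proof}

We come to the main result of this section. The averaged quadratic form in its first step is a familiar device for constant matrices (see \cite{Mor}).

\begin{teo}\label{teo:dich}
Let $B$ be an irreducible cocycle with $\rho(B)\leq1$. Then either $\overline\rho(B)<1$ or $B$ is isometric.
\end{teo}

\begin{proof}
Suppose that $\overline\rho(B)=\rho(B)=1$. By Lemma \ref{lem:bar}, $M=\sup_nM_n$ is finite.

\emph{Step 1: a metric that is preserved on average.} Put
\[
Q_n=\sum_{w\in I^n}p_wB_w^TB_w,\qquad \widehat Q_n=\frac1n\sum_{j=1}^nQ_j.
\]
By Lemma \ref{lem:normal}, a subsequence of $\widehat Q_n$ converges uniformly to a regular positive semidefinite field $Q$. Since $Q_{n+1}(x)=\sum_ip_iB_i(x)^TQ_n(f_ix)B_i(x)$ and the $Q_n$ are bounded,
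\begin{equation}\label{eq:harm}
\sum_ip_iB_i(x)^TQ(f_ix)B_i(x)=Q(x).
\end{equation}
For $1\leq j\leq n$ we have $\sum_{w\in I^n}p_w\|B_w(x)\|^2\leq M^2\tr Q_j(x)$. Averaging over $j$ gives
\[
1\leq\overline M_n^{\,2}\leq M^2\max_x\tr\widehat Q_n(x),
\]
so $Q\not\equiv0$. By \eqref{eq:harm} and Lemma \ref{lem:ker}, the kernel of $Q$ in $E$ is an invariant subbundle. It must be zero. Thus $|v|_Q=(v^TQ(x)v)^{1/2}$ is a norm on $E_x$, uniformly equivalent to the euclidean one.

\emph{Step 2: a vector whose length is always preserved.} We claim that there are $x_0\in K$ and $v_0\in E_{x_0}$ with $|B_w(x_0)v_0|_Q=|v_0|_Q=1$ for every word $w$. Put
\[
h_n(x,v)=\sum_{w\in I^n}p_w|B_w(x)v|_Q.
\]
By \eqref{eq:harm} and the Cauchy--Schwarz inequality, $h_{n+1}\leq h_n\leq|v|_Q$. Moreover, $h_n(x,v)=|v|_Q$ only if $|B_w(x)v|_Q=|v|_Q$ for all $w\in I^n$. If the claim were false, the increasing open sets $\{h_n<1\}$ would cover the compact set $\{|v|_Q=1\}$. Then $h_n\leq\kappa|v|_Q$ for some $n$ and some $\kappa<1$. Iteration gives $h_{jn}\leq\kappa^j|v|_Q$. Summing over an orthonormal basis of $E_x$ gives $\overline M_{jn}\leq C\kappa^j$, a contradiction.

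\emph{Step 3: an invariant tensor.} Let $L_x$ be the space of all $Y\in E_x\otimes E_x$ such that
\[
\tr\big(Q(f_wx)B_w(x)YB_w(x)^T\big)=\tr(Q(x)Y)\quad\text{for every word }w,
\]
and put $L^0_x=\{Y\in L_x:\tr(Q(x)Y)=0\}$. Comparing the conditions for the words $wi$ and $i$ shows that the cocycle maps $L_x$ into $L_{f_ix}$ and $L_x^0$ into $L^0_{f_ix}$. By Lemma \ref{lem:ker}, both are invariant subbundles. Since $v_0v_0^T\in L_{x_0}\setminus L^0_{x_0}$, their ranks differ by one.

Let $Z$ be an invariant complement of $L^0$, given by Lemma \ref{lem:comp}. By Lemma \ref{lem:ker}, $Z\cap L$ is an invariant subbundle, and its rank is one. Let $Y(x)$ be the unique element of $Z_x\cap L_x$ with $\tr(Q(x)Y(x))=1$. If $\Pi$ is the orthogonal projection onto $Z\cap L$, then $Y=\Pi Q/|\Pi Q|^2$, so $Y$ is regular. By uniqueness,
\begin{equation}\label{eq:Y}
Y(f_ix)=B_i(x)Y(x)B_i(x)^T.
\end{equation}
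The rank of $Y$ is lower semicontinuous and is preserved by the $f_i$. By Remark \ref{obs:min}, it is constant. The contour integral in Lemma \ref{lem:ker}, applied to $YY^T$, shows that the range of $Y$ is a subbundle. This subbundle is non-zero, and it is invariant by \eqref{eq:Y}. Hence $Y(x)$ is invertible on $E_x$.

\emph{Step 4: the metric is invariant.} Let $q$ be the rank of $E$. Taking inverses and determinants on $E_x$, put
\[
u(x)=|\det(Y(x)Q(x))|^{1/q},\qquad S_i(x)=Q(x)^{-1}B_i(x)^TQ(f_ix)B_i(x).
\]
The function $u$ is continuous and positive. Each $S_i(x)$ is positive and self-adjoint with respect to $Q(x)$, and $\sum_ip_iS_i=\Id$ by \eqref{eq:harm}. Equation \eqref{eq:Y} gives $u(f_ix)=u(x)(\det S_i(x))^{1/q}$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\sum_ip_iu(f_ix)\leq u(x)\sum_ip_i\frac{\tr S_i(x)}q=u(x).
\end{equation}
So every $f_i$ maps the set where $u$ is smallest into itself, and $u$ is constant by Remark \ref{obs:min}. Then $\det S_i=1$, and equality in \eqref{eq:amgm} forces the eigenvalues of each $S_i$ to be equal. Therefore $S_i=\Id$, which says that $B$ is isometric.
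\end{proof}

\section{Fractal dimension II of smooth attractors: a converse to Moran's theorem}\label{sec:dim}

We first relate the diameters of the pieces to the derivatives. The full derivative may give the wrong rate, since $K$ may lie in an invariant submanifold that is contracted faster than the ambient space.

Call a $Df_i$-invariant subbundle $E\subset K\times\R^d$ \emph{tangent} if there are $C,\gamma>0$ such that
\[
\dist(y-x,E_x)\leq C|y-x|^{1+\gamma}\qquad(x,y\in K).
\]
The whole bundle is tangent. The zero bundle is not, since $K$ has no isolated points. We fix a tangent subbundle $T$ of least rank, with projection $P$.

\begin{prop}\label{prop:tan}
Let $r_i>0$, and let $B_i=r_i^{-1}Df_i\,P$ be the corresponding cocycle on $T$. Then
\[
\lim_{n\to\infty}\Big(\max_{w\in I^n}\frac{\delta(K_w)}{r_w}\Big)^{1/n}=\rho(B).
\]
In particular, $c(K)=\lim\delta(K,\Gamma_n)^{1/n}$ exists and lies in $(0,1)$, and $\dII(K)=-\log m/\log c(K)$.
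\end{prop}

\begin{proof}
After multiplying the $r_i$ by a constant, we may assume that $\rho(B)=1$. By tangency and the H\"older continuity of $Df_i$, there is $\gamma>0$ such that
\begin{equation}\label{eq:taylor}
f_iy-f_ix=r_iB_i(x)(y-x)+O(|y-x|^{1+\gamma})\qquad(x,y\in K).
\end{equation}
Fix $w\in I^n$. For its suffix $u$ of length $j$, put $x_j=f_ux$ and $z_j=(f_uy-f_ux)/r_u$. Then
\[
z_{j+1}=B_{w_{n-j}}(x_j)z_j+e_j,\qquad |e_j|\leq C\theta^{\gamma j}|y-x|^\gamma|z_j|.
\]
Solving this recursion gives
\begin{equation}\label{eq:duh}
|z_n-B_w(x)z_0|\leq CM_n^*|y-x|^\gamma\sum_{j<n}\theta^{\gamma j}|z_j|,
\end{equation}
and the same holds for each suffix of $w$. So the numbers $\zeta_j=|z_j|/M_j^*$ satisfy $\zeta_l\leq|z_0|+C\sum_{j<l}\theta^{\gamma j}M_j^*\zeta_j$. By induction,
\[
\zeta_l\leq|z_0|\prod_{j\geq0}(1+C\theta^{\gamma j}M_j^*)\leq C|z_0|.
\]
Together with \eqref{eq:duh}, this yields
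\begin{equation}\label{eq:star}
|z_n|\leq CM_n^*|y-x|,\qquad |z_n-B_w(x)(y-x)|\leq CM_n^*|y-x|^{1+\gamma}.
\end{equation}
The first estimate shows that the upper limit in the statement is at most $1$.

For the lower limit, put
\[
\nu(x,y)=\limsup_{n\to\infty}\max_{w\in I^n}\frac{|f_wy-f_wx|}{r_wM_n^*}\leq C|y-x|.
\]
Suppose that $\nu$ vanishes on $K\times K$. Then \eqref{eq:star} gives $\nu_x(P(x)(y-x))\leq C|y-x|^{1+\gamma}$. The subbundle $N$ of Lemma \ref{lem:bar} is therefore tangent, contrary to the choice of $T$. So we may fix $x,y$ with $\nu(x,y)>0$.

As $M_n^*$ is non-decreasing, $\nu(x',y')\leq\max_i\nu(f_ix',f_iy')/r_i$ for all $x',y'\in K$. Iterating, we find for every $n$ a word $w\in I^n$ such that
\[
0<\nu(x,y)\leq\nu(f_wx,f_wy)/r_w\leq C\delta(K_w)/r_w.
\]
Hence the lower limit is at least $1$. The last assertion follows by taking $r_i=1$.
\end{proof}

The constant weight with $c=c(K)$ thus dominates $\ef$ and satisfies $s(\mathbf c)=\dII(K)$. In particular, $\ubd(K)\leq\dII(K)$ by \eqref{eq:upper}. The next theorem describes the case of equality for an arbitrary smooth IFS. Its second step is a form of the usual covering of ellipsoids by balls (see \cite{Fa,FS}).

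\begin{teo}\label{teo:rank}
Let $K$ be the attractor of a smooth IFS, and let $\mathbf r$ dominate $\ef$. If $\ubd(K)=s(\mathbf r)$, then $k(\mathbf r)\geq s(\mathbf r)$.

In particular, if $\ubd(K)=\dII(K)=s$ and $c=m^{-1/s}$, then $k(\mathbf c)\geq s$, and every word $w$ has at least $\lceil s\rceil$ multipliers of modulus $c^{|w|}$.
\end{teo}

\begin{proof}
Put $s=s(\mathbf r)$ and $p_i=r_i^s$, and let $B$ be the cocycle of Proposition \ref{prop:tan}. Domination gives $\rho(B)\leq1$. Take a flag of invariant subbundles of $T$ that cannot be refined. The cocycles $B^1,\dots,B^l$ on its successive quotients are irreducible and satisfy $\rho(B^j)\leq1$. Let $k\leq k(\mathbf r)$ be the total rank of the isometric ones, and let $J$ index the others. By Theorem \ref{teo:dich}, $\overline\rho(B^j)<1$ for $j\in J$. We assume that $k<s$ and prove that $\ubd(K)<s$.

Write $\sigma_1\geq\sigma_2\geq\cdots$ for singular values, with $\sigma_j=0$ for $j>d$. Put $\Lambda(A)=\sigma_1(A)\cdots\sigma_{k+1}(A)$. This is the norm of an exterior power of $A$, so it is continuous and submultiplicative.

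\emph{Step 1.} We show that there is $\kappa>0$ such that, for all large $n$,
\begin{equation}\label{eq:ext}
\max_{x\in K}\sum_{w\in I^n}p_w\Lambda(B_w(x))\leq e^{-\kappa n}.
\end{equation}
The flag splits $T$ orthogonally, and $B_w$ is block upper triangular for this splitting. Its diagonal part is $\Delta_w=\bigoplus_jB_w^j$. Deleting the isometric blocks changes $\Delta_w$ by a matrix of rank $k$, so
\[
\Lambda(\Delta_w(x))\leq M_{|w|}^k\sum_{j\in J}\|B^j_w(x)\|.
\]
Hence there is $n_0$ with $\max_x\sum_{w\in I^{n_0}}p_w\Lambda(\Delta_w(x))<1$.

Let $R_t(x)$ multiply the $j$-th summand of $T_x$ by $t^j$ and fix $T_x^\perp$. For $|w|=n_0$, the conjugated products $R_t(f_wx)^{-1}B_w(x)R_t(x)$ tend uniformly to $\Delta_w(x)$ as $t\to0$. For one small $t$ they thus satisfy the same strict inequality. Conjugation by this $R_t$ changes $\Lambda$ by a bounded factor, so submultiplicativity proves \eqref{eq:ext}.

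\emph{Step 2.} Choose $0<\varepsilon<\eta$ with $(k+1+2d)\eta\leq\kappa$ and $k(\eta+\varepsilon)<s\eta$. Take $n$ large, so that \eqref{eq:ext} holds and $M_n\leq e^{\varepsilon n}$. For $w\in I^n$, put $\tau_w=r_we^{-\eta n}$. The image of the unit ball under $r_wB_w(x)$ can be covered by at most
\[
n_w(x)=C_d\prod_{j=1}^d\max\{1,e^{\eta n}\sigma_j(B_w(x))\}
\]
balls of radius $\tau_w/4$, where $C_d$ depends only on $d$.

If $\sigma_{k+1}(B_w(x))\leq e^{-\eta n}$, then $n_w(x)\leq C_de^{k(\eta+\varepsilon)n}$. The other words satisfy $n_w(x)\leq C_de^{2d\eta n}$. By \eqref{eq:ext} and Markov's inequality, their total probability is at most $e^{((k+1)\eta-\kappa)n}\leq e^{-2d\eta n}$. Consequently,
\[
\sum_{w\in I^n}n_w(x)\tau_w^s\leq2C_d\,e^{(k(\eta+\varepsilon)-s\eta)n}.
\]
Fix $n$ for which the right side is at most $1/4$. Then choose $s'\in(0,s)$ with $\tau_w^{s'-s}\leq2$ for all $w\in I^n$. We obtain
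\begin{equation}\label{eq:half}
\sum_{w\in I^n}n_w(x)\tau_w^{s'}\leq\frac12\qquad(x\in K).
\end{equation}

\emph{Step 3.} Apply \eqref{eq:taylor} $n$ times. There is $R_0>0$ such that, for $w\in I^n$, $x,y\in K$ and $|y-x|\leq R\leq R_0$,
\[
|f_wy-f_wx-r_wB_w(x)(y-x)|\leq\tau_wR/4.
\]
So, if $U$ is the ball of radius $R$ about $x$, then $f_w(K\cap U)$ is covered by at most $n_w(x)$ balls of radius $\tau_wR$ with centers in $K$.

Start with a finite cover of $K$ by balls of radius $R_0$ with centers in $K$, and repeat this operation. For a word $u$ made of $j$ blocks of length $n$, let $\tau_u$ be the product of the numbers $\tau_w$ of its blocks. We get a cover of $K_u$ by $N_u$ balls of radius $\tau_uR_0$, and \eqref{eq:half} gives
\[
\sum_{|u|=jn}N_u\tau_u^{s'}\leq C2^{-j}.
\]
Given a small $t>0$, stop each infinite word at the first block for which $\tau_u\leq t$. The resulting sets $K_u$ cover $K$, and $\tau_u\geq t\min_{w\in I^n}\tau_w$. Summing over $j$, we find that $K$ is covered by at most $Ct^{-s'}$ balls of radius at most $tR_0$. Thus $\ubd(K)\leq s'<s$.
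\end{proof}

For the opposite implication we use a theorem of Kalinin \cite[Theorem 1.3]{Ka}, in the following case. Let $A$ be a H\"older $GL_d(\R)$-valued cocycle over the two-sided full shift, and suppose that its products along periodic orbits have only eigenvalues of modulus one. Then, for each $\varepsilon>0$, its products of length $n$ and their inverses have norm at most $Ce^{\varepsilon n}$. The rest is the classical volume argument; compare \cite{BCH,FH} for related formulas in the asymptotically conformal case.

\begin{prop}\label{prop:suff}
Suppose that a smooth IFS satisfies the open set condition, and that all the multipliers of every word $w$ have modulus $r_w$. Then $\mathbf r$ dominates $\ef$, and $\dim_H(K)=\dim_B(K)=s(\mathbf r)$.
\end{prop}

\begin{proof}
Apply Kalinin's theorem to $A(\omega)=Df_{\omega_0}(\pi(\omega_{-1}\omega_{-2}\dots))/r_{\omega_0}$. For each $\varepsilon>0$ it gives
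\begin{equation}\label{eq:kal}
\|(Df_w(x)/r_w)^{\pm1}\|\leq Ce^{\varepsilon|w|}
\end{equation}
on $K$. For one large $n_0$, the bound $e^{2\varepsilon n_0}$ then holds on a neighborhood of $K$ for all words of length $n_0$. Every orbit in $X$ stays in that neighborhood after a bounded number of steps. As $\varepsilon$ is arbitrary, \eqref{eq:kal} holds on $X$. Since $X$ is convex, $\mathbf r$ dominates $\ef$.

Let $V$ be the open set, and let $U\subset V$ be a closed ball with center $x_0$ and radius $b$. Take a shortest segment from $f_wx_0$ to $f_w(\partial U)$. Its preimage joins $x_0$ to $\partial U$, so $f_w(U)$ contains a ball of radius $b/\max_X\|(Df_w)^{-1}\|$.

Now fix $\varepsilon>0$. By \eqref{eq:kal}, for $w\in W_t$ the set $f_w(X)$ has diameter at most $Ct^{1-\varepsilon}$, and $f_w(V)$ contains a ball of radius $t^{1+\varepsilon}/C$. The sets $f_w(V)$, $w\in W_t$, are pairwise disjoint. Comparing volumes, a ball of radius $t$ meets $K_w$ for at most $Ct^{-2d\varepsilon}$ words $w\in W_t$.

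Put $s=s(\mathbf r)$. The image under $\pi$ of the Bernoulli measure with probabilities $r_i^s$ gives such a ball mass at most $Ct^{s-2d\varepsilon}$. The mass distribution principle yields $\dim_H(K)\geq s$, and \eqref{eq:upper} completes the proof.
\end{proof}

It remains to turn an invariant metric into a change of coordinates. For this we use the Koenigs--Sternberg linearization of one of the maps (see \cite{St}). A \emph{conjugacy} is an injective $C^1$ map $\varphi:X\to\R^d$ with invertible derivative. According to the category, we require it to be affine, to be analytic near $X$, or to have H\"older derivative. The conjugate scheme consists of the maps $g_i=\varphi\circ f_i\circ\varphi^{-1}$.

\begin{prop}\label{prop:lin}
Suppose that $Df_i/r_i$ is isometric on $K\times\R^d$. Then there is a conjugacy such that $Dg_i(y)/r_i$ is orthogonal for all $i\in I$ and $y\in\varphi(K)$. If the scheme is irreducible in the affine or the analytic category, then each $g_i$ is the restriction of a similarity of ratio $r_i$.
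\end{prop}

\begin{proof}
Let $Q$ be the invariant metric, and put $A=Df_1(a_1)$. The matrices $O_n=r_1^{-n}A^n$ preserve $Q(a_1)$, so they and their inverses are bounded. Put $h_n=A^{-n}(f_1^n-a_1)$. Then
\[
Dh_n=F_{n-1}\cdots F_0,\qquad F_j(x)=A^{-j-1}Df_1(f_1^jx)A^j.
\]
If $Df_1$ is $\gamma$-H\"older, then $F_j-\Id$ has $\gamma$-H\"older norm at most $C\theta^{\gamma j}$ on $X$. Each $F_j(x)$ is invertible. Hence $h_n$ converges in $C^{1+\gamma}$ to a map $h$ with invertible derivative, and $h\circ f_1=Ah$. In the analytic category, the product also converges uniformly on a small complex neighborhood of $X$ that is contracted by $f_1$, so $h$ is analytic. In the affine category, $h(x)=x-a_1$.

If $h(x)=h(y)$, then $h(f_1^nx)=h(f_1^ny)$ for all $n$. Since $h$ is injective near $a_1$ and $f_1$ is injective, $x=y$. So $h$ is a conjugacy. For $x\in K$, the invariance of $Q$ gives
\[
Q(x)=Dh_n(x)^TO_n^TQ(f_1^nx)O_nDh_n(x).
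\]
Letting $n\to\infty$, we get $Q=Dh^TQ(a_1)Dh$ on $K$. Thus $\varphi=Q(a_1)^{1/2}h$ satisfies $D\varphi^TD\varphi=Q$ on $K$. This proves the first assertion, and the second one in the affine category.

Suppose that the scheme is irreducible in the analytic category. Let $\mathcal I$ be the set of analytic functions on the interior of $X$ that vanish on $K$. It is stable under composition with the $f_i$. By Lemma \ref{lem:ker}, the spaces $N_x=\bigcap_{\psi\in\mathcal I}\ker D\psi(x)$ form an invariant subbundle. Every limit of the vectors $(y-x)/|y-x|$, as $y\to x$ in $K$, belongs to $N_x$. Hence $N\neq0$, and so $N=K\times\R^d$. This means that $\mathcal I$ is closed under partial differentiation. Its members then vanish to infinite order on $K$, so $\mathcal I=\{0\}$.

The entries of $(Dg_i^TDg_i)\circ\varphi-r_i^2\Id$ belong to $\mathcal I$, and therefore they vanish identically. A smooth map with orthogonal derivative on a connected open set is the restriction of an isometry. Applying this to $g_i/r_i$ finishes the proof.
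\end{proof}

These results combine into a converse to Moran's theorem.

\begin{teo}\label{teo:moran}
Let a smooth IFS in $\R^d$ satisfy the open set condition, and let $\mathbf r$ dominate $\ef$. Suppose that the scheme is irreducible or that $s(\mathbf r)>d-1$. Then the following are equivalent:
\begin{enumerate}
\item $\ubd(K)=s(\mathbf r)$.
\item $\dim_H(K)=\dim_B(K)=s(\mathbf r)$.
\item $k(\mathbf r)=d$.
\item All the multipliers of every word $w$ have modulus $r_w$.
\end{enumerate}
For an irreducible scheme, they are also equivalent to:
\begin{enumerate}
\item[(5)] There is a conjugacy such that each $Dg_i/r_i$ is orthogonal on $\varphi(K)$. In the affine and analytic categories, each $g_i$ is moreover a similarity of ratio $r_i$.
\end{enumerate}
The implications from \textup{(1)} to \textup{(3)}, \textup{(4)} and \textup{(5)} hold without the open set condition.
\end{teo}

\begin{proof}
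Assume (1). Theorem \ref{teo:rank} gives $k(\mathbf r)\geq s(\mathbf r)>0$. If $s(\mathbf r)>d-1$, this forces $k(\mathbf r)=d$. If the scheme is irreducible, the only invariant flag is the trivial one. Then $Df_i/r_i$ is isometric on $K\times\R^d$, which gives (3) and, by Proposition \ref{prop:lin}, also (5). Each of (3) and (5) implies (4). Proposition \ref{prop:suff} shows that (4) implies (2), and (2) contains (1).
\end{proof}

We can now state the announced extension of Theorem \ref{teo:SF}.

\begin{teo}\label{teo:main}
Let $K$ be the attractor of a smooth IFS in $\R^d$ that satisfies the open set condition, and let $\ef$ be its natural fractal structure.
\begin{enumerate}
\item If there is $c\in(0,1)$ such that all the multipliers of every word $w$ have modulus $c^{|w|}$, then
\[
\dim_H(K)=\dim_B(K)=\dII(K)=\frac{-\log m}{\log c}.
\]
\item If there is no such $c$, and the scheme is irreducible or $\dII(K)>d-1$, then $\ubd(K)<\dII(K)$.
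\item If the scheme is irreducible in the analytic category, then $\dim_B(K)=\dII(K)$ if and only if it is analytically conjugate to a scheme of similarities with a common ratio.
\end{enumerate}
\end{teo}

\begin{proof}
In (1), Proposition \ref{prop:suff} shows that $\mathbf c$ dominates $\ef$, so $c(K)\leq c$. It also gives the equality in
\[
\dII(K)\leq s(\mathbf c)=\dim_H(K)\leq\ubd(K)\leq\dII(K).
\]
Part (2) and the direct implication in (3) follow from Theorem \ref{teo:moran}, applied to the constant weight $c(K)$. The reverse implication in (3) follows from (1), since conjugacies preserve multipliers.
\end{proof}

The next two remarks show that the hypotheses in part (2) are needed.

\begin{obs}
For reducible schemes, the condition $\dII(K)>d-1$ cannot be weakened to $\dII(K)\geq d-1$.
\end{obs}

\begin{proof}
Take $f_1(x,y)=(\frac x2,\frac y3)$ and $f_2(x,y)=(\frac{x+1}2,\frac{y+2}3)$. The open set condition holds with $V=(0,1)^2$. The attractor lies in the unit square and projects onto $[0,1]$. Hence $2^{-n}\leq\delta(K,\Gamma_n)\leq\sqrt2\cdot2^{-n}$, and $\dim_B(K)=\dII(K)=1$. However, the multipliers of each letter are $1/2$ and $1/3$.
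\end{proof}

\begin{obs}
Theorem \ref{teo:rank} and part \textup{(2)} of Theorem \ref{teo:main} fail if the derivatives are merely continuous, even on the line.
\end{obs}

\begin{proof}
Let $\mu$ be the uniform Bernoulli measure on $\Sigma=\{0,1\}^{\mathbb N}$. By Jenkinson's theorem \cite{Je}, there is a continuous function $\psi$ on $\Sigma$ whose integral is maximized, among shift-invariant probability measures, only by $\mu$. After subtracting a constant, we may assume that $\psi<-\log4$. Put $\chi=-\int\psi\,d\mu$, and write $S_n\psi$ for the Birkhoff sums.

The numbers $\ell_w=\exp S_{|w|}\psi(w0^\infty)$ are summable over all finite words, including the empty one. So there are a Lebesgue null Cantor set $K\subset\R$ and an increasing homeomorphism $\pi:\Sigma\to K$ such that the gap $G_w$ between $\pi(w01^\infty)$ and $\pi(w10^\infty)$ has length $\ell_w$.

Put $h_i(\pi\omega)=e^{\psi(i\omega)}$. The number $\ell_{iw}/\ell_w=e^{\psi(iw0^\infty)}$ differs from the values of $h_i$ at the ends of $G_w$ by $o(1)$ as $|w|\to\infty$. Hence $h_i$ extends to a continuous function $\R\to(0,1/4)$ whose integral over each $G_w$ is $\ell_{iw}$. Let $f_i$ be its primitive with $f_i(\pi(0^\infty))=\pi(i0^\infty)$. Since $K$ is null, $f_i(\pi\omega)=\pi(i\omega)$. Thus $\{f_0,f_1\}$ is a $C^1$ scheme with attractor $K$. The open set condition holds for the interior of the convex hull of $K$.

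Let $\omega$ begin with the word $w$ of length $n$. By the uniform continuity of $\psi$, we have, uniformly in $\omega$,
\[
\delta(K_w)=\sum_u\ell_{wu}=e^{S_n\psi(\omega)+o(n)}
\]
and
\[
\dist(K_w,K\setminus K_w)\geq\min_{j<n}\ell_{w_1\dots w_j}\geq e^{S_n\psi(\omega)-o(n)}.
\]
Since $\mu$ is maximizing, $\frac1n\max S_n\psi\to-\chi$. The first formula then gives $\ubd(K)\leq\dII(K)=\log2/\chi$. By the second formula and Birkhoff's theorem, the image of $\mu$ has lower local dimension at least $\log2/\chi$ almost everywhere. So $\dim_H(K)=\dim_B(K)=\dII(K)$.

On the other hand, $\mu$ is the only maximizing measure, so the multiplier $e^{S_n\psi(w^\infty)}$ of every word $w$ is strictly less than $e^{-n\chi}$. Nor can all the multipliers equal $c^n$ for another constant $c$. Indeed, periodic measures are dense among the invariant ones, so this would give $\log c=-\chi$.
\end{proof}

\section{An application to schemes with overlaps}\label{sec:app}

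The necessary conditions obtained above use no separation. They can therefore be combined with known dimension formulas for overlapping schemes, and in two situations this gives a complete criterion.

\subsection{Typical self-affine sets}

Let $A_i$, $i\in I$, be invertible matrices with $\|A_i\|<1/2$, and put $f_i(x)=A_ix+t_i$. For $0\leq s<d$, let
\[
\phi^s(A)=\sigma_1(A)\cdots\sigma_{\lfloor s\rfloor}(A)\,\sigma_{\lfloor s\rfloor+1}(A)^{s-\lfloor s\rfloor},
\]
and for $s\geq d$ let $\phi^s(A)=|\det A|^{s/d}$. The function $s\mapsto\lim\frac1n\log\sum_{w\in I^n}\phi^s(A_w)$ is strictly decreasing and has a zero $s_0$. Falconer \cite{Fa} and Solomyak \cite{So} proved that $\dim_H(K)=\dim_B(K)=\min\{d,s_0\}$ for Lebesgue almost every $(t_i)$.

Let $c=\lim\max_{w\in I^n}\|A_w\|^{1/n}$ and $s=-\log m/\log c$. In the affine category, the similarity rank $k=k(\mathbf c)$ depends only on the matrices. The next result shows that the bound in Theorem \ref{teo:rank} is sharp. It does not assume irreducibility.

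\begin{teo}
For almost every $(t_i)$, we have $\dII(K)=s$, and $\dim_B(K)=\dII(K)$ holds if and only if $k\geq s$.
\end{teo}

\begin{proof}
Apply Lemma \ref{lem:bar} to the constant cocycle $B_i=A_i/c$. The resulting subspace $N\neq\R^d$ does not depend on the translations. Since $a_i=(\Id-A_i)^{-1}t_i$, we have $a_1-a_2\notin N$ for almost every $(t_i)$. Then $\limsup c^{-n}\delta(K,\Gamma_n)>0$, while $\delta(K,\Gamma_n)\leq c^nM_n\delta(K)$. By Proposition \ref{prop:tan}, $c(K)=c$ and $\dII(K)=s$.

If $k<s$, Theorem \ref{teo:rank} gives $\ubd(K)<s$. Suppose that $k\geq s$, and use an orthonormal basis adapted to a flag that realizes $k$. The isometric diagonal blocks of $B_w$ determine a $k\times k$ minor of absolute value one. Hence $\sigma_1(B_w)\cdots\sigma_k(B_w)\geq1$, and so $\sigma_k(B_w)\geq M_n^{1-k}$ for $w\in I^n$. Since $mc^s=1$,
\[
\sum_{w\in I^n}\phi^s(A_w)\geq m^nc^{sn}M_n^{(1-k)s}=e^{o(n)}.
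\]
Thus $s_0\geq s$. As $s\leq k\leq d$, we get $\dim_B(K)\geq s$ for almost every $(t_i)$. The opposite inequality is \eqref{eq:upper}.
\end{proof}

\subsection{Analytic schemes without the open set condition}

A scheme has an \emph{exact overlap} if $f_u=f_w$ for two different words. It is \emph{exponentially separated} if there is $b>0$ such that, for infinitely many $n$, we have $\max_X|f_u-f_w|\geq b^n$ for all distinct $u,w\in I^n$.

For similarities with ratios $\mathbf r$, the formula $\dim_H(K)=\min\{d,s(\mathbf r)\}$ holds when the linear parts act irreducibly and the scheme is exponentially separated \cite[Corollary 1.6]{Ho}. It also holds when $d=1$ and there are no exact overlaps \cite[Corollary 1.2]{KK} (see also \cite{OA}). These two results are used only in the next theorem.

\begin{teo}
Consider a smooth IFS in $\R^d$ that is irreducible in the analytic category.
\begin{enumerate}
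\item If it is exponentially separated, then $\dim_B(K)=\dII(K)$ if and only if it is analytically conjugate to similarities with a common ratio $c$ such that $mc^d\leq1$.
\item If $d=1$, where irreducibility is automatic, then $\dim_B(K)=\dII(K)$ if and only if it is conjugate to such similarities and has no exact overlaps.
\end{enumerate}
\end{teo}

\begin{proof}
A conjugacy is bi-Lipschitz on $X$. It therefore preserves the dimensions under consideration, as well as exact overlaps and exponential separation.

Suppose that the two dimensions agree. The last assertion of Theorem \ref{teo:moran} provides a conjugacy to similarities with the common ratio $c=c(K)$. The inequality $\dII(K)\leq d$ says that $mc^d\leq1$. An exact overlap would involve two words of the same length $n$. Then $\varphi(K)$ would be the attractor of $m^n-1$ similarities of ratio $c^n$, and its box-counting dimension would be less than $-\log m/\log c$. This proves necessity in both parts.

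Conversely, suppose that such a conjugacy $\varphi$ is given. The linear parts of the similarities act irreducibly, since a common invariant subspace $W$ gives the invariant subbundle $D\varphi(x)^{-1}W$. In either part, the results quoted above yield $\dim_H(K)=-\log m/\log c=\dII(K)$. Since $\ubd(K)\leq\dII(K)$, the box-counting dimension exists and has the same value.
\end{proof}

\end{document}
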